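\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{times}

\newtheorem*{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A non-maximal toric variety by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Hower showed by a computer calculation that a projective toric variety of dimension six need not be an M-variety. We give a short proof which needs no computer and determines no Betti numbers. On the toric variety of a perturbed permutohedron, we exhibit a mod $2$ cycle that is not homologous to its complex conjugate.
\end{abstract}
\maketitle

Throughout, homology has coefficients in $\Z_2$, and it has closed supports (Borel--Moore homology) when the space is not compact. Suppose that $X$ is a variety defined over $\R$, and write $\sigma$ for complex conjugation on $X(\C)$. By the Smith--Thom inequality, the Betti numbers satisfy
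$$\sum_i b_i(X(\R))\le \sum_i b_i(X(\C)),$$
and $X$ is called an \emph{M-variety} if the two sums agree.

Every toric variety has a standard real structure; our reference for toric varieties is [Ful]. Bihan, Franz, McCrory and van Hamel [Bih] conjectured that all toric varieties are M-varieties. They proved this up to dimension three, and Sine [Sin] proved it in dimension four. Hower [How] disproved the conjecture with a variety built from the Fano matroid. Her proof rests on machine computations of the real Betti numbers and of a page of a spectral sequence.

Here we prove her theorem with a different variety, on which $\sigma$ moves an explicit homology class. The mechanism is that the circles of slopes $0$, $1$, $\infty$ cut a $2$-torus into two triangles, which conjugation exchanges. These circles already occur in [Bih, Example 6.1]. The array (1) below is modelled on the Mermin--Peres square [Mer], [Per], and the search for it was guided by the real phase structures of [Rau].

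\begin{theorem}[Hower]
Some projective toric variety of dimension six fails to be an M-variety.
\end{theorem}

We first define the variety. Let $x_1,x_2,y_1,y_2,t,s$ be the coordinates on $\Z_2^6$, dual to the basis $e_1,\dots,e_6$, and put $y_3=y_1+y_2$. To each nonempty proper subset $I$ of the seven element set $\{r_1,r_2,r_3,c_1,c_2,c_3,*\}$ we assign a nonzero label $\lambda_I\in\Z_2^6$. The labels of the nine pairs $r_ic_j=\{r_i,c_j\}$ have $t=s=0$, and their first four coordinates are
\begin{equation}
\begin{array}{c|ccc}
 & c_1&c_2&c_3\\ \hline
r_1&1000&0100&1100\\
r_2&1001&0110&1111\\
r_3&0001&0010&0011
\end{array}
\end{equation}
The six singletons $r_i$, $c_j$ have label $e_5$. All other subsets have label $e_6$.

Call two subsets \emph{adjacent} if one properly contains the other. The six singletons and nine pairs just named span a graph $\Gamma$, whose edges join $r_ic_j$ to $r_i$ and to $c_j$. Every row and column of (1) sums to zero, and $e_5+e_5=0$. Therefore
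\begin{equation}
\text{at each vertex of $\Gamma$, the labels of its neighbors in $\Gamma$ sum to zero.}
\end{equation}

The six dimensional permutohedron is a simple lattice polytope. Its facets are indexed by the subsets $I$, and two facets meet exactly when the subsets are adjacent. Write it as $\{m\mid\langle m,u_I\rangle\ge h_I\}$ with $u_I\in\Z^6$. Replace each $u_I$ by $u_I+\lambda_I/2n$, where $\lambda_I$ is read as a vector of zeros and ones and $n$ is a large integer. Since the polytope is simple, its combinatorial type does not change. Let $X$ be the six dimensional projective toric variety of the new polytope. Its primitive facet normals $\rho_I$ are obtained by dividing $2nu_I+\lambda_I$ by odd integers, so
$$\rho_I\equiv\lambda_I \pmod 2 .$$

Let $T$ be the open orbit of $X$, with character lattice $M$. Let $O_I\cong(\C^*)^5$ and, for adjacent $I$ and $J$, $O_{IJ}\cong(\C^*)^4$ be the orbits of codimension one and two. Their character lattices are $M_I=M\cap\rho_I^\perp$ and $M_{IJ}=M_I\cap M_J$. We have
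$$O_I\cup O_{IJ}\cong\C\times O_{IJ}.$$
For $m\in M_I$, let $\nu(m)$ be the order of the character $\chi^m$ along $0\times O_{IJ}$. If $\lambda_J\ne\lambda_I$, which is always so for $I\in\Gamma$, then $\rho_J$ is an odd multiple of a primitive vector in $\Z^6/\Z\rho_I$. Hence
\begin{equation}
\nu(m)\equiv\langle m,\lambda_J\rangle\pmod 2 .
\end{equation}

\medskip
Next we construct an $8$-cycle on $X(\C)$. Attach planes of linear forms on $\Z_2^6$ to vertices of $\Gamma$ as follows, with two planes at $r_1$:
$$
\begin{array}{lll}
r_1:\ \langle x_1,y_1\rangle,\ \langle x_2,y_2\rangle\quad
& r_2:\ \langle y_1,y_2\rangle\quad
& r_1c_j \text{ and } r_2c_j:\ \langle t,y_j\rangle\\[3pt]
c_1:\ \langle x_1,y_1\rangle
& c_2:\ \langle x_2,y_2\rangle
& c_3:\ \langle x_1,y_3\rangle .
\end{array}
$$
Each plane $P$ at $I$ vanishes on $\lambda_I$. If $J$ is adjacent to $I$ and $P$ does not vanish on $\lambda_J$, then exactly one nonzero form in $P$ vanishes on $\lambda_J$. We call it the \emph{residue} of $P$ along $IJ$. All the planes vanish on $e_6$, so residues occur only along edges of $\Gamma$. Evaluating on the entries of (1), we find that the residues from $r_i$ and from $c_j$ toward $r_ic_j$ are, respectively,
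$$
\begin{pmatrix} y_1&y_2&y_1,y_2\\ y_1&y_2&y_3\\ -&-&-\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix} y_1&y_2&y_3\\ y_1&y_2&y_3\\ -&-&-\end{pmatrix}.
$$
The plane $\langle t,y_j\rangle$ has residue $y_j$ along both of its edges. Thus the edge $E$ from $r_1$ to $r_1c_3$ carries the three residues $y_1,y_2,y_3$, and every other edge carries two equal residues or none. On each edge the residues sum to zero.

We regard semialgebraic subsets of $X(\C)$ as mod $2$ chains, by means of a triangulation compatible with them [Boc, \S 9.2]. For each plane $P$ at $I$, lift a basis of $P$ to $M_I$, let $L$ be the lattice it generates, and put
$$Z=\{p\in O_I\mid \chi^m(p)\in\R_{>0}\text{ for all }m\in L\}.$$
This is a $\sigma$-invariant $8$-chain. Orbits of codimension three or more have real dimension at most six, so it is enough to compute $\partial Z$ in each $O_{IJ}$. Choose a basis $m,m'$ of $L$ with $\nu(m)=0$ and $\nu(m')=d\ge0$. In $\C\times O_{IJ}$ we then have
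$$Z=\{(w,q)\mid q\in S_m,\ w\neq0,\ w^d\psi(q)\in\R_{>0}\},$$
where $\psi$ is a character of $O_{IJ}$ and $S_m\subset O_{IJ}$ is the real hypersurface $\{\chi^m\in\R_{>0}\}$. If $d=0$, the closure of $Z$ meets $O_{IJ}$ in dimension six. If $d>0$, then locally $d$ sheets of $Z$ end along $S_m$. In both cases the boundary in $O_{IJ}$ is $d\cdot S_m$. By (3), $d$ is odd exactly when $P$ has a residue along $IJ$, and that residue is then $m$ mod $2$.

So on an edge $IJ$ with $k>0$ residues, the chains $Z$ have total boundary $S_{m_1}+\dots+S_{m_k}$, where $m_1+\dots+m_k\in 2M_{IJ}$. For $q\in O_{IJ}$ choose a linear map $\theta:M_{IJ}\to\R$ such that $\theta(m)$ is an argument of $\chi^m(q)$, and set
$$f(q)=\sin\frac{\theta(m_1)}2\cdots\sin\frac{\theta(m_k)}2 .$$
Because $m_1+\dots+m_k$ is even, $f$ is a Laurent polynomial in the functions $\chi^m/|\chi^m|$. In particular it is well defined and semialgebraic. Its $i$th factor vanishes exactly on $S_{m_i}$ and changes sign there. Hence the $8$-chain $W_{IJ}=\{f>0\}$ also has boundary $S_{m_1}+\dots+S_{m_k}$, and
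$$z=\sum Z+\sum W_{IJ}$$
is a cycle. Conjugation replaces $\theta$ by $-\theta$, and so $f$ by $(-1)^kf$. It therefore preserves every term of $z$ except $W_E$, which it sends to $\{f<0\}$. We obtain
\begin{equation}
z+\sigma z=\overline{O}_E .
\end{equation}

\medskip
We now show that $\overline{O}_E$ is not a boundary, using a small piece of the orbit filtration (compare [Bih, \S 5]). Consider the open subsets
$$U_1=T\cup\bigcup_{I\in\Gamma}O_I,\qquad U=U_1\cup\bigcup_{IJ\in\Gamma}O_{IJ}$$
of $X(\C)$. By restriction, it suffices to prove that $[O_E]\neq0$ in $H_8(U)$. There are exact sequences, with sums taken over $\Gamma$,
$$H_9(U_1)\xrightarrow{\ \partial\ }\bigoplus H_8(O_{IJ})\to H_8(U),$$
$$\bigoplus H_9(O_I)\to H_9(U_1)\to H_9(T)\to\bigoplus H_8(O_I).$$
Poincar\'e duality gives $H_9(T)=\bigwedge^3(M/2M)$ and $H_9(O_I)=M_I/2M_I$. By the K\"unneth formula for the product of $\C$ with a torus, the boundary map $H_9(T)\to H_8(O_I)$ is contraction with $\lambda_I$, and the boundary map $H_9(O_I)\to H_8(O_{IJ})=\Z_2$ is $\nu$ mod $2$.

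The labels of $\Gamma$ span $\langle e_1,\dots,e_5\rangle$, and a $3$-form on $\Z_2^6$ whose contractions with $e_1,\dots,e_5$ vanish is zero. So the last map of the second sequence is injective, and its first map is onto. By (3), the image of $\partial$ is then spanned by the elements
$$\sum_{J:\ IJ\in\Gamma}\langle m,\lambda_J\rangle\,[O_{IJ}],\qquad I\in\Gamma,\ m\in M_I .$$
By (2), each of these has an even number of nonzero terms. Hence the single term $[O_E]$ is not in the image of $\partial$, as required. In view of (4), $\sigma$ acts nontrivially on $H_8(X(\C))$.

\medskip
The last step is a standard argument of Smith theory. Let $C$ be the chain complex of a $\sigma$-invariant triangulation of $X(\C)$ in which every invariant simplex is fixed pointwise, and let $D=(1+\sigma)C$. The invariant chains form the subcomplex $C^\sigma=C(X(\R))\oplus D$. The long exact sequence of $0\to C^\sigma\to C\to D\to0$ gives
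$$\dim H_*(X(\R))+\dim H_*(D)\le\dim H_*(X(\C))^\sigma+\dim H_*(D),$$
since $H_*(C^\sigma)$ maps into the invariant classes $H_*(X(\C))^\sigma$. The class of $z$ is not invariant, so
$$\sum_i b_i(X(\R))\le\dim H_*(X(\C))^\sigma<\sum_i b_i(X(\C)).$$
This proves the theorem. \qed

\bigskip
We close with two remarks, neither of which is needed above. The first concerns nonsingular noncompact varieties. Take for $\rho_{r_ic_j}$ the zero-one vectors given by (1), and for the six singletons take $e_5+2le_6$, $l=1,\dots,6$. Then $\Gamma$ defines a nonsingular toric variety $U$. Our argument, with the last step applied to the one-point compactification, shows that $U$ is not an M-variety. This conflicts with [Fra, Theorem 1.2]. The proof of [Fra, Proposition 3.8] identifies a certain algebra with a Koszul complex. However, in the notation used there, the relations of that algebra give
$$d(s_1s_2)=(ds_1)s_2+(ds_2)s_1+\sum_j x_{1j}x_{2j}t_j,$$
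and the Koszul differential lacks the last term.

The second remark is that a longer choice of labels gives a projective example in dimension five, the case left open in [Sin]. Drop the coordinate $s$. In the boundary of the $5$-simplex on $r_1,\dots,c_3$, stellarly subdivide the six edges $r_ir_j$, $c_ic_j$. Then subdivide once each edge now at $c_2$, except the $r_ic_2$. In the resulting sphere $K$ no two $r_i$ are joined, and the set $A$ of neighbors of $c_2$ other than the $r_i$ contains neither a $c_j$ nor a neighbor of $c_1$. Keep the planes at the $r_i$ and $c_j$. Attach $\langle x_2,y_3\rangle$ to the vertices in $A$ and $\langle x_1,y_3\rangle$ to the other new vertices.

For a vertex $v$, let $\omega_v$ be the $2$-form $\sum g\wedge h$ on $\Z_2^4$, summed over the planes $\langle g,h\rangle$ at $v$. A face of $K$ carries at most one $\omega_{r_i}$, together with at most two consecutive members of the list
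$$x_1\wedge y_1,\quad x_1\wedge y_3,\quad x_2\wedge y_3,\quad x_2\wedge y_2 .$$
By inspection, the pairwise differences of the forms on a face are decomposable, so together they involve at most three independent linear forms. Hence for each face $I$ of positive dimension there is a nonzero $\lambda_I\in\Z_2^4$ such that $\varphi_I=\omega_v(\lambda_I,\cdot)$ is the same for all $v\in I$. For $I=r_ic_j$ use the entry of (1). Attach $\langle t,\varphi_I\rangle$ to $I$ if $\varphi_I\ne0$, and give the vertices the label $e_5$. The barycentric subdivision of $K$ is dual to a simple rational $5$-polytope, which we use in place of the permutohedron.

The residues again sum to zero on every edge. Between a vertex and a face $I$, each side contributes $\varphi_I$. Between larger faces $I\subset J$ with different labels, each side contributes $\omega_v(\lambda_I,\lambda_J)\,t$, where $v\in I$. If $\lambda_I=\lambda_J$, the two sides have the same planes and the same function $\nu$ mod $2$, namely the one with kernel $M_{IJ}/2M_{IJ}$, so their boundaries again agree mod $2$. We thus get a $6$-cycle $z$. Nothing has changed on $\Gamma$, so $z+\sigma z$ restricts to $O_E$ on $U$, and the rest of the proof applies with all homology degrees lowered by two.

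\end{document}
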